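# A short proof of Korotyaev's theorem on Stark resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev proved that the Fredholm determinant of a compactly supported perturbation $V$ of the one-dimensional Stark operator is entire, and that its zeros determine $V$. For absolutely continuous $V$ with $V(0)\ne0$ he showed that it has order $3/2$ and type $4/3$. We derive all of this from one Gronwall estimate and textbook complex analysis. The proof gives the order and type for every $V\neq0$.

## 1. Introduction

Throughout, $V\in L^2(\mathbb R)$ is real and supported in $[0,\gamma]$. The operators
$$H_0=-\frac{d^2}{dx^2}+x,\qquad H=H_0+V$$
are self-adjoint in $L^2(\mathbb R)$ on their common maximal domain. Let $R_0(\lambda)$ and $R(\lambda)$ be their resolvents, and let $S(\lambda)$, $\lambda\in\mathbb R$, be their scalar scattering matrix. Put $v=|V|^{1/2}$, $w=v\operatorname{sgn}V$, and
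$$Y(\lambda)=vR_0(\lambda)w,\qquad D_\pm(\lambda)=\det(I+Y(\lambda)),\qquad \lambda\in\mathbb C_\pm=\{\pm\operatorname{Im}\lambda>0\}.$$
The *resonances* $\lambda_n$ are the zeros of the analytic continuation of $D_+$, counted with multiplicity. Let $N(r)$ be the number of resonances in $|\lambda|\le r$.

**Theorem 1.**

(i) *$Y(\lambda)$ is trace class for non-real $\lambda$. The function $D_\pm$ extends to an entire function, has no zeros in $\overline{\mathbb C}_\pm$, and satisfies*
$$|D_\pm(\lambda)|\le Ce^{\frac43|\lambda|^{3/2}},\qquad\lambda\in\mathbb C.$$

(ii) *$S=D_-/D_+$. Thus $S$ extends analytically to $\mathbb C_+$ and meromorphically to $\mathbb C_-$. Its zeros are those of $D_-$ and its poles are the zeros of $D_+$, with multiplicities.*

(iii) *The resonances determine $V$.*

(iv) *If $V\ne0$, then $D_\pm$ has order $3/2$ and type $4/3$.*

**Corollary 2.** *We have $N(r)=O(r^{3/2})$, and $\limsup_{r\to\infty}r^{-3/2}N(r)>0$ if $V\neq0$. For $\lambda\in\mathbb C_+$,*
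$$\operatorname{Tr}\big(R_0(\lambda)-R(\lambda)\big)=\frac{D_+'(0)}{D_+(0)}+\sum_n\frac{\lambda}{\lambda_n(\lambda-\lambda_n)}.$$
*The series converges absolutely and locally uniformly in $\mathbb C\setminus\{\lambda_n\}$.*

### Previous results

These are the main results of Korotyaev [K1, Theorems 1.2 and 1.5, Corollaries 1.3 and 1.4]. There, (iv) and the lower bound on $N$ require in addition that $V$ be absolutely continuous on $(0,\gamma)$ with $V(0)\ne0$.

The original proof is the only one I know. It has four main stages:

1. A limiting absorption principle in trace norm is derived from Hölder estimates on the spectral density of $H_0$ and a vector-valued Privalov lemma.
2. The scattering amplitude is continued and estimated sector by sector. This in turn continues $D_\pm$.
3. The type is found from the asymptotics of the Born term along a ray. This is where the extra hypotheses enter.
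4. Uniqueness is deduced from the inverse scattering theorem of Kachalov and Kurylev [KK], which rests on a Gelfand–Levitan equation.

The sequel [K2] builds on [K1]. It proves $N(r)\sim\frac4{3\pi}r^{3/2}$ for a class of potentials modelled on a singularity $x^{p-1}$ at $0$, where $\frac12<p<1$. Froese and Herbst [FH] continue $Y(\lambda)$ directly for bounded $V$. They study weak fields at bounded energy, rather than growth in $\lambda$.

### What is new

Stages 1 and 2 are replaced by one Gronwall estimate and a rank-one determinant computation. Stage 4 is replaced by an application of Liouville's theorem. Stage 3 needs no computation: if the type were less than $4/3$, a bounded analytic function in a half-plane would decay exponentially along a boundary ray, and this forces $V=0$.

The proof therefore needs only an upper bound for the Airy function, and the extra hypotheses on $V$ disappear. As a by-product, Section 7 shows that $N(r)\sim\frac4{3\pi}r^{3/2}$ for every $V\ne0$.

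Several devices are borrowed. Solutions normalized by Airy functions are standard in Stark scattering; see for example [KK, FH]. The equality of a Fredholm determinant and a Jost function goes back to Jost and Pais [JP], and we prove it by the "Volterra plus finite rank" splitting used in [GM]. Section 4 adapts Bennewitz's proof of the Borg–Marchenko theorem [Be]. Section 5 is an argument of Carlson's type.

### Classical facts used

We use no result of [K1] or [K2]. Besides Gronwall's inequality, the Sturm–Liouville formula for a Green function, and the theorems of Liouville and Hadamard, Theorem 1 needs the following facts. We write $W(f,g)=fg'-f'g$.

**(A)** [DLMF, 9.2.7, 9.2.11, 9.7.5, 9.7.9] We have $W(\mathrm{Ai},\mathrm{Bi})=1/\pi$ and $\mathrm{Bi}(z)+i\,\mathrm{Ai}(z)=2e^{i\pi/6}\mathrm{Ai}(e^{2\pi i/3}z)$. Moreover,
$$|\mathrm{Ai}(z)|\le C(1+|z|)^{-1/4}e^{-\frac23\operatorname{Re}z^{3/2}},\qquad|\arg z|\le\pi .$$

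**(B)** [S, Chapter 3] If $X$ is trace class with eigenvalues $\kappa_j$, counted with algebraic multiplicity, then $\det(I+X)=\prod_j(1+\kappa_j)$.

**(C)** [Ko, Chapter III] If $f\not\equiv0$ is bounded and continuous on $\overline{\mathbb C}_+$ and analytic in $\mathbb C_+$, then
$$\int_{\mathbb R}\frac{\log|f(t)|}{1+t^2}\,dt>-\infty.$$

For part (ii) only, we also use the standard stationary formula for the scattering matrix [Y], which [K1] likewise takes as known:
$$S(\lambda)=1-2\pi i\int \mathrm{Ai}(x-\lambda)\,w(x)\,\big[(I+Y(\lambda+i0))^{-1}v\,\mathrm{Ai}(\cdot-\lambda)\big](x)\,dx. \tag{1}$$

## 2. Two solutions and one estimate

For a function of $\lambda$, write $f^*(\lambda)=\overline{f(\bar\lambda)}$. We usually omit $\lambda$ from the notation. The functions
$$a(x)=\sqrt\pi\,\mathrm{Ai}(x-\lambda),\qquad b(x)=\sqrt\pi\,(\mathrm{Bi}+i\,\mathrm{Ai})(x-\lambda)$$
solve $-u''+xu=\lambda u$, and
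$$W(a,b)=1,\qquad a^*=a,\qquad b-b^*=2ia.$$

Let $\psi$ and $\varphi$ be the solutions of $-u''+(x+V)u=\lambda u$ with
$$\psi=a\ \text{ for }x\ge\gamma,\qquad \varphi=b\ \text{ for }x\le0.$$
They are continuous in $(x,\lambda)$ and entire in $\lambda$, and $\psi^*=\psi$. With $K(x,y)=a(x)b(y)-b(x)a(y)$, variation of constants gives
$$\begin{aligned}\psi(x)&=a(x)+\int_x^\gamma K(x,y)V(y)\psi(y)\,dy,\\ \varphi(x)&=b(x)-\int_0^xK(x,y)V(y)\varphi(y)\,dy.\end{aligned}\tag{2}$$

Define the entire functions
$$D=1+\int_0^\gamma bV\psi\,dx,\qquad A=\int_0^\gamma aV\psi\,dx.$$
They satisfy
$$D-D^*=2iA,\qquad\qquad 2i\psi=D^*\varphi-D\varphi^*. \tag{3}$$
The first identity follows from $b-b^*=2ia$. For $x\le0$, equation (2) reads $\psi=Da-Ab$, so $2i\psi=D^*b-Db^*$. This is the second identity for $x\le 0$. It then holds for all $x$, because both sides solve the same differential equation.

For $\operatorname{Im}\lambda\ge0$ put
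$$\varepsilon=(1+|\lambda|)^{-1/4},\qquad \rho(x)=\tfrac23\operatorname{Im}(\lambda-x)^{3/2},\qquad \arg(\lambda-x)\in[0,\pi].$$
The key point is that **$\rho$ is nonincreasing**, since $\rho'(x)=-\operatorname{Im}(\lambda-x)^{1/2}\le0$. This lets us treat the whole closed half-plane at once.

**Lemma 3.** *For $\operatorname{Im}\lambda\ge0$ and $0\le x\le\gamma$,*
$$|\psi(x)|\le C\varepsilon e^{\rho(x)},\qquad|\varphi(x)|\le C\varepsilon e^{-\rho(x)},\tag{4}$$
$$|D-1|\le C\varepsilon^2,\qquad |A|\le C\varepsilon^2e^{\frac43\operatorname{Im}\lambda^{3/2}}.\tag{5}$$
*The constant $C$ depends only on $\gamma$ and $\|V\|_{L^1}$.*

*Proof.* Apply the bound in (A) at $z=e^{-i\pi}(\lambda-x)$ and at $z=e^{-i\pi/3}(\lambda-x)$. This gives
$$e^{-\rho(x)}|a(x)|+e^{\rho(x)}|b(x)|\le C(1+|\lambda-x|)^{-1/4},\qquad x\in\mathbb R.\tag{6}$$
On $[0,\gamma]$ the right side is at most $C\varepsilon$, so $|K(x,y)|\le C\varepsilon^2e^{|\rho(x)-\rho(y)|}$ there.

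Put $f=e^{-\rho}|\psi|$ and $g=e^{\rho}|\varphi|$. Since $\rho$ is nonincreasing and $\varepsilon\le1$, equations (2) give
$$f(x)\le C\varepsilon+C\int_x^\gamma|V|f\,dy,\qquad g(x)\le C\varepsilon+C\int_0^x|V|g\,dy.$$
Gronwall's inequality yields (4). Hence $|b\psi|\le C\varepsilon^2$ and $|a\psi|\le C\varepsilon^2e^{2\rho(0)}$ on $[0,\gamma]$, which gives (5). ∎

## 3. Proof of (i) and (ii)

**The determinant equals $D$.** Let $\operatorname{Im}\lambda>0$. Then $\rho(x)\sim-\frac23x^{3/2}$ as $x\to+\infty$, and $\rho(x)\sim|x|^{1/2}\operatorname{Im}\lambda$ as $x\to-\infty$. By (6), $a$ is square integrable at $+\infty$ and $b$ at $-\infty$. So $R_0(\lambda)$ has the kernel
$$a(\max(x,y))\,b(\min(x,y))=a(x)b(y)-\mathbf 1_{x<y}K(x,y).$$
We may regard $Y$ as acting in $L^2(0,\gamma)$. Then $Y=P-T$, where $P$ and $T$ have the kernels
$$P(x,y)=v(x)a(x)b(y)w(y),\qquad T(x,y)=v(x)\mathbf 1_{x<y}K(x,y)w(y).$$
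These two operators are defined for all $\lambda\in\mathbb C$, and $P$ has rank at most one. Since $K(y,y)=0$,
$$T(x,y)=-\int_0^\gamma\big[v(x)\mathbf 1_{x<t}\big]\,\big[\mathbf 1_{t<y}\,\partial_tK(t,y)\,w(y)\big]\,dt.$$
Thus $T$ is a product of two Hilbert–Schmidt operators, each entire in $\lambda$. It follows that $P-T$ is trace class and entire in the trace norm.

The Volterra operator $T$ has no nonzero eigenvalues, so $\det(I-T)=1$ by (B). Equation (2) says that $(I-T)(v\psi)=va$. Therefore, for all $\lambda$,
$$\det(I+P-T)=\det\big(I+(I-T)^{-1}P\big)=1+\int_0^\gamma bw\,v\psi\,dx=D,$$
and
$$(I+P-T)(v\psi)=D\,va.\tag{7}$$
Hence $D$ is an entire extension of $D_+$. The kernels of $Y(\lambda)$ and $Y(\bar\lambda)$ are complex conjugates, so $D^*$ extends $D_-$.

**Growth.** By (5), both $D$ and $D^*=D-2iA$ are bounded by $Ce^{\frac43|\lambda|^{3/2}}$ in $\overline{\mathbb C}_+$. By reflection, the same holds in $\overline{\mathbb C}_-$.

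**Zeros.** Since $\psi$ is never the zero solution, (3) shows that $D$ and $D^*$ have no common zero. In particular, $D$ has no real zero. If $D(\lambda)=0$ with $\operatorname{Im}\lambda>0$, then (3) makes $\psi$ a multiple of $\varphi$. Then $\psi\in L^2(\mathbb R)$, so $\lambda$ is a non-real eigenvalue of $H$, which is impossible. This proves (i).

**The scattering matrix.** For real $\lambda$, the operator $I+Y(\lambda+i0)=I+P-T$ is invertible, because $D(\lambda)\ne0$. Formulas (1), (7) and (3) give
$$S=1-\frac{2iA}{D}=\frac{D^*}{D}.$$
As $D$ and $D^*$ have no common zero, (ii) follows. ∎

## 4. Proof of (iii)

Let $V$ and $\tilde V$ have the same resonances, and choose $\gamma$ large enough for both. The functions $D$ and $\tilde D$ have the same zeros and order less than $2$. By Hadamard's theorem, $\tilde D=e^{\alpha+\beta\lambda}D$. Both tend to $1$ as $\lambda\to\pm\infty$ by (5), so $\tilde D=D$.

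Fix $x\in[0,\gamma]$ and consider the entire function
$$E=\varphi(x)\tilde\varphi^*(x)-\varphi^*(x)\tilde\varphi(x)$$
of $\lambda$. By (3) and (4),
$$DE=2i\big(\psi(x)\tilde\varphi(x)-\tilde\psi(x)\varphi(x)\big)=O(\varepsilon^2),\qquad\operatorname{Im}\lambda\ge0.$$
Since $D\to1$, we get $E\to0$ as $|\lambda|\to\infty$ in $\overline{\mathbb C}_+$. Since $E^*=-E$, the same holds in $\overline{\mathbb C}_-$. Liouville's theorem gives $E\equiv0$.

Now take $\lambda=0$, so that $\varphi^*=\bar\varphi$. We have $W(\varphi,\bar\varphi)=W(b,\bar b)=2i$. Hence $\varphi$ has no zeros and $(\bar\varphi/\varphi)'=2i/\varphi^2$. The same is true of $\tilde\varphi$.

The identity $E=0$ says that $\bar\varphi/\varphi=\overline{\tilde\varphi}/\tilde\varphi$ on $[0,\gamma]$. Differentiating in $x$ gives $\varphi^2=\tilde\varphi^2$. As $\varphi(0)=\tilde\varphi(0)$, continuity gives $\varphi=\tilde\varphi$. Therefore $V=\varphi''/\varphi-x=\tilde V$ almost everywhere on $[0,\gamma]$. ∎

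## 5. Proof of (iv)

Suppose that $|D(\lambda)|\le Ce^{\sigma|\lambda|^{3/2}}$ on $\mathbb C$ for some $\sigma<4/3$. We show that $V=0$. By (3), $A$ obeys the same bound.

The map $\lambda=e^{i\pi/3}z^{2/3}$ sends $\overline{\mathbb C}_+$ onto the sector $\pi/3\le\arg\lambda\le\pi$, and $\operatorname{Im}\lambda^{3/2}=\operatorname{Re}z$. By (5), the function
$$f(z)=e^{-4z/3}A\big(e^{i\pi/3}z^{2/3}\big)$$
is bounded on $\overline{\mathbb C}_+$. It is continuous there and analytic in $\mathbb C_+$. For $t>0$, our assumption gives
$$|f(t)|\le Ce^{-(4/3-\sigma)t}.$$
The integral in (C) is therefore $-\infty$, so $f\equiv0$.

Hence $A\equiv0$, that is, $D=D^*$. These two functions have no common zero, so $V$ has no resonances. The zero potential has none either, so $V=0$ by (iii).

Together with (i), this shows that for $V\ne0$
$$\limsup_{r\to\infty}\,r^{-3/2}\log\max_{|\lambda|=r}|D_\pm(\lambda)|=\frac43 .$$
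Thus the order is $3/2$ and the type is $4/3$. Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

This deduction is standard, and follows [K1]. The case $V=0$ is trivial.

Lindelöf's theorem [Bo, §2.9] concerns an entire function of non-integer order $q$. It has finite type if and only if its zero counting function is $O(r^q)$, and type zero if and only if that function is $o(r^q)$. So (iv) gives both bounds on $N$.

Let $\operatorname{Im}\lambda>0$. The operator
$$(vR_0)(vR_0)^{\dagger}=\frac{Y(\lambda)-Y(\bar\lambda)}{2i\operatorname{Im}\lambda}\operatorname{sgn}V,$$
where $\dagger$ denotes the adjoint, is trace class. So $vR_0$ is Hilbert–Schmidt, and similarly so is $R_0w$. The resolvent identities give
$$R_0-R=R_0w(I+Y)^{-1}vR_0,\qquad Y'=vR_0^2w.$$
By cyclicity of the trace,
$$\operatorname{Tr}(R_0-R)=\operatorname{Tr}\big((I+Y)^{-1}Y'\big)=D'/D.$$
It remains to take the logarithmic derivative of the Hadamard product
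$$D(\lambda)=D(0)\,e^{\lambda D'(0)/D(0)}\prod_n\Big(1-\frac\lambda{\lambda_n}\Big)e^{\lambda/\lambda_n}.$$
The resulting series converges as stated because $\sum|\lambda_n|^{-2}<\infty$. ∎

## 7. Two complements

Nothing above depends on this section. The first complement removes the hypothesis on $V$ from the counting law of [K2].

**Proposition 4.** *If $V\neq0$, then $N(r)\sim\frac4{3\pi}r^{3/2}$ as $r\to\infty$.*

We use two more classical theorems.

- **Ahlfors–Heins** [AH]. If $F\not\equiv0$ is bounded and analytic in $\mathbb C_+$, then $r^{-1}\log|F(re^{i\theta})|$ has a finite limit as $r\to\infty$, for almost every $\theta\in(0,\pi)$.
- **Compactness** [H, Theorem 4.1.9]. A sequence of subharmonic functions on $\mathbb C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

*Proof.* Let $\Sigma=\{0<\arg\lambda<2\pi/3\}$. Put $h(\lambda)=\frac43\operatorname{Im}\lambda^{3/2}$ in $\Sigma$, and $h=0$ elsewhere. We claim that
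$$u_r(\lambda):=r^{-3/2}\log|D^*(r\lambda)|\longrightarrow h(\lambda)\qquad\text{for almost every }\lambda.$$

Outside $\overline\Sigma$, formulas (3) and (5) give $D^*(r\lambda)\to1$. To treat $\Sigma$, note that $F=Ae^{\frac{4i}3\lambda^{3/2}}$ is bounded in $\mathbb C_+$ by (5), and that $A\not\equiv0$ by Section 5. By the Ahlfors–Heins theorem,
$$\log|A(r\lambda)|=r^{3/2}h(\lambda)+O(r)$$
for almost every fixed $\lambda\in\Sigma$. In $\Sigma$ we have $h>0$ and $D^*=-2iA+O(1)$. This proves the claim.

The functions $u_r$, $r\ge1$, are subharmonic, and they are locally uniformly bounded above by Theorem 1(i). Compactness and the claim give $u_r\to h$ in $L^1_{\rm loc}$. Taking Laplacians, we get vague convergence of positive measures:
$$r^{-3/2}\sum_n\delta_{\bar\lambda_n/r}=\frac{\Delta u_r}{2\pi}\longrightarrow\frac{\Delta h}{2\pi}.$$
The function $h$ is locally Lipschitz and is harmonic off the two boundary rays of $\Sigma$. Its normal derivative jumps by $2|\lambda|^{1/2}$ across each ray. So the limit measure is $\pi^{-1}t^{1/2}\,dt$ on each ray, where $t=|\lambda|$. It gives mass $4/(3\pi)$ to the unit disc and no mass to the unit circle. Hence $r^{-3/2}N(r)\to4/(3\pi)$. ∎

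The second complement recovers the preliminary Theorem 1.1 of [K1], where the error is $O(|\lambda|^{-\tau})$ for each $\tau<1$. By Theorem 1(i) and (5), $\log D_+$ has a branch that is analytic near $\overline{\mathbb C}_+$ and tends to $0$ at infinity in $\overline{\mathbb C}_+$.

**Proposition 5.** *If $V$ is absolutely continuous on $[0,\gamma]$, then uniformly as $|\lambda|\to\infty$ in $\overline{\mathbb C}_+$,*
$$\log D_+(\lambda)=\frac{i}{2\sqrt\lambda}\int_0^\gamma V\,dx+O(|\lambda|^{-1}).$$

*Proof.* By (2) and (4), $|\psi-a|\le C\varepsilon^3e^{\rho}$ on $[0,\gamma]$. Hence
$$D=1+\int_0^\gamma abV\,dx+O(|\lambda|^{-1}).$$
Put $\mu=\lambda-x$ and $\eta=e^{\frac{4i}3\mu^{3/2}}$. The Airy expansions [DLMF, 9.7.5, 9.7.9] give, uniformly for $x\in[0,\gamma]$,
$$ab=\frac{i+\chi\eta}{2\sqrt\mu}+O(|\lambda|^{-2}),$$
where $\chi=1$ if $\arg\lambda\le\pi/3$ and $\chi=0$ otherwise.

When $\chi=1$ and $|\lambda|$ is large, we have $|\eta|\le1$. Since $\eta/\sqrt\mu=\frac i{2\mu}\partial_x\eta$, one integration by parts shows that the term containing $\eta$ contributes $O(|\lambda|^{-1})$. Finally, $\mu^{-1/2}=\lambda^{-1/2}+O(|\lambda|^{-3/2})$, and $\log D=D-1+O(|\lambda|^{-1})$ by (5). ∎

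## References

[AH] L. Ahlfors and M. Heins, Questions of regularity connected with the Phragmén–Lindelöf principle, *Ann. of Math.* 50 (1949), 341–346.

[Be] C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* 218 (2001), 131–132.

[Bo] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 9.

[FH] R. Froese and I. Herbst, Resonances in the one dimensional Stark effect in the limit of small field, arXiv:1907.03333.

[GM] F. Gesztesy and K. A. Makarov, (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited, arXiv:math/0312267.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[JP] R. Jost and A. Pais, On the scattering of a particle by a static potential, *Phys. Rev.* 82 (1951), 840–851.

[KK] A. P. Kachalov and Ya. V. Kurylev, The method of transformation operators in the inverse scattering problem. The one-dimensional Stark effect, *J. Soviet Math.* 57 (1991), 3111–3122.

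[Ko] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[K1] E. L. Korotyaev, Resonances for 1d Stark operators, *J. Spectr. Theory* 7 (2017), 699–732; arXiv:1703.10820.

[K2] E. L. Korotyaev, Asymptotics of resonances for 1d Stark operators, arXiv:1705.08072.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[Y] K. Yajima, Spectral and scattering theory for Schrödinger operators with Stark effect, II, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 28 (1981), 1–15.
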